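\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{Sharper Approximations for Capacitated Fault-Tolerant $k$-Center}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The capacitated $\alpha$-fault-tolerant $k$-center problem asks for $k$ centers
in a metric space that can serve all points, within their capacities and at the
smallest possible distance, after any $\alpha$ of them fail. In the conservative
variant, only the clients of failed centers may be moved.
For uniform capacities we give a $5$-approximation for every $\alpha\ge0$. The
best previous factor was~$6$, even without failures, and $5$ matches the
integrality gap of the natural linear program.
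For arbitrary capacities and fixed~$\alpha$, we lower the factor from $10$
to~$9$. For the conservative variant with arbitrary capacities, where
$9+6\alpha$ was known for fixed~$\alpha$, we obtain $\max\{9,6\alpha+1\}$ with
$\alpha$ in the input, and the absolute constant $45$ for fixed~$\alpha$.
Finally, with arbitrary capacities and $\alpha$ in the input, we show that a
constant factor for either variant would give a constant-factor estimate of the
uniform sparsest cut, a task recently shown to be NP-hard.
\end{abstract}

\section{Introduction}

Given a finite metric space $(V,d)$ and an integer $k$, the \emph{$k$-center}
problem asks for $k$ points, the \emph{centers}, that minimize the largest
distance from a point of $V$, a \emph{client}, to its nearest center. Factor $2$
is achievable, and nothing better is possible unless
$\mathrm{P}=\mathrm{NP}$~\cite{Gonzalez,HS,HN}.

In the \emph{capacitated $k$-center}, a center at $v$ may serve at most $L_v$
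clients. For uniform capacities, Bar-Ilan et~al.~\cite{BKP} obtained
factor~$10$. Khuller and Sussmann~\cite{KS} reduced it to~$6$, and to $5$ in the
easier setting where several centers may share a location. Cygan
et~al.~\cite{CHK} found the first constant factor for arbitrary capacities. They
also proved that, for uniform capacities on connected graphs, the integrality
gap of the natural linear program (LP) is either $5$ or~$6$. An et~al.~\cite{An}
reached factor $9$ for arbitrary capacities, and $6$ when all capacities are in
$\{0,L\}$. To our knowledge, the factors $6$ and $9$ have not been improved
since.

Center failures were first studied without capacities~\cite{Krumke,CGR,KPS}.
Chechik and Peleg~\cite{CP} combined them with uniform capacities, obtaining
factor~$9$, and factor $17$ for the conservative variant. The best bounds we know
of are due to Fernandes, de~Paula and Pedrosa~\cite{FPP}. For capacities in
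$\{0,L\}$, their factors are $6$ and~$7$, respectively. For arbitrary capacities
and a fixed number $\alpha$ of failures, they are $10$ and $9+6\alpha$. They
showed that the subproblems solved by the last two algorithms are coNP-hard when
$\alpha$ is in the input. This left open whether another method could give a
constant factor in that case.

\subsection{Our contributions and techniques}

An instance of the \emph{capacitated $\alpha$-fault-tolerant $k$-center} has a
metric space $(V,d)$, non-negative integer capacities~$L_v$, and integers
$0\le\alpha<k$. An \emph{assignment} maps clients to centers, with at most $L_v$
clients mapped to~$v$. A set $S$ of $k$ distinct points is a \emph{distance-$r$
solution} if, for each $F\subseteq S$ with $|F|\le\alpha$, there is an assignment
$\phi_F:V\to S\setminus F$ with $d(u,\phi_F(u))\le r$ for all~$u$. The goal is to
minimize~$r$. In the \emph{conservative} variant, the solution also specifies
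$\phi_\emptyset$, and $\phi_F(u)=\phi_\emptyset(u)$ is required whenever
$\phi_\emptyset(u)\notin F$.

Our first contribution is a rounding procedure for uniform capacities. Earlier
algorithms~\cite{KS,CHK,An} pass leftovers along a tree of clusters whose
midpoints have disjoint neighborhoods. We pass them through the neighborhoods of
vertices lying between the midpoints, which shortens the moves. These
neighborhoods may overlap arbitrarily. We deal with this by making every use of
a shared neighborhood reversible: what one cluster leaves there, another may
collect, and what one cluster borrows, another may replace. Each cluster is then
always able to round in at least one direction.

For arbitrary capacities, we view a center of capacity $L$ as having one slot in
each of the \emph{layers} $1,\dots,L$. The failure of $\alpha$ centers destroys at
most $\alpha$ slots per layer. We strengthen the rounding theorem of An
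et~al.~\cite{An} so that it preserves every layer separately, and combine it with
the pre-opening of centers introduced in~\cite{FPP}. To obtain a factor
independent of $\alpha$ in the conservative variant, we let an LP decide where
the unused capacity should lie, and round that capacity into dummy clients.

\subsection{Obtained approximations and paper organization}

Table~\ref{tab} lists the approximation factors. Section~\ref{sec:uniform} treats
uniform capacities. Its case $\alpha=0$ improves the factor of Khuller and
Sussmann and determines the integrality gap left open in~\cite{CHK}.
Sections~\ref{sec:general} and~\ref{sec:cons} treat arbitrary capacities, first
in the basic and then in the conservative variant. We do not improve the factor
$7$ of~\cite{FPP} for the conservative uniform case, nor their factor $6$ when
capacities $0$ and $L$ both occur.

Section~\ref{sec:hard} gives a reduction from uniform sparsest cut. Together
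with a recent preprint~\cite{OAI}, it rules out every constant factor for
arbitrary capacities with $\alpha$ in the input, unless $\mathrm{P}=\mathrm{NP}$.
No other result of this paper depends on that preprint.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
\textbf{Version}&\textbf{Capacities}&\textbf{Value of $\alpha$}&\textbf{Previous}&\textbf{This paper}\\
\hline
no failures&uniform&$0$&$6$~\cite{KS}&$5$\\
non-conservative&uniform&in the input&$6$~\cite{FPP}&$5$\\
non-conservative&arbitrary&fixed&$10$~\cite{FPP}&$9$\\
conservative&arbitrary&in the input&--&$\max\{9,6\alpha+1\}$\\
conservative&arbitrary&fixed&$9+6\alpha$~\cite{FPP}&$\min\{45,\max\{9,6\alpha+1\}\}$\\
\hline
\end{tabular}
\caption{\label{tab}Previous and new approximation factors.}
\end{table}

\section{Preliminaries}\label{sec:prel}

In an unweighted graph $G=(V,E)$, we write $d$ for the shortest-path distance,
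$N^r(X)$ for the set of vertices within distance $r$ of~$X$, and $N(X)$ for
$N^1(X)$. Thus $X\subseteq N(X)$. The graph $G^r$ joins distinct vertices at
distance at most~$r$. For a vector $y$, let $y(X)=\sum_{z\in X}y_z$. All vectors
are rational.

\subsection{Reduction to connected unweighted graphs}

We use a standard reduction~\cite{HS,CHK,FPP}. Try each possible value $\tau$ of
the optimum, and join the points at distance at most~$\tau$. In each component,
find the least number of centers for which the algorithm succeeds. Since all
$\alpha$ failures may occur in one component, the components are independent
instances. It is therefore enough, given a connected unweighted graph $G$
and~$k$, to return a distance-$r$ solution whenever a distance-$1$ solution
exists, and otherwise to return either a distance-$r$ solution or failure. Each
of our algorithms returns failure if its LP is infeasible.

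We may assume $L_v\le|V|$. In a distance-$1$ solution, each $N(u)$ contains at
least $\alpha+1$ centers of positive capacity, since otherwise they could all
fail. So we also return failure if some $N(u)$ has at most $\alpha$ vertices of
positive capacity.

\subsection{Clusters and pre-opened centers}\label{sec:clusters}

The notions in this subsection are used only for arbitrary capacities.

\begin{lemma}[\cite{KS}; see also~\cite{An}]\label{lem:cluster}
Given a connected graph, one can find in polynomial time a set $\Gamma$ of
\emph{midpoints}, a partition $\{C_v\}_{v\in\Gamma}$ of $V$ into \emph{clusters}
with $N(v)\subseteq C_v\subseteq N^2(v)$, and a rooted tree on $\Gamma$ in which
adjacent midpoints are at distance $3$ in~$G$.
\end{lemma}

Let $\delta(z)$ be the midpoint of the cluster containing~$z$. Fix an order of
$V$ by non-increasing capacity; the word ``first'' refers to this order. As
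in~\cite{FPP}, let $B_v$ consist of the first $\alpha$ vertices of~$C_v$, and let
$B=\bigcup_vB_v$.

Given a distance-$1$ solution $S^*$, let $W_v$ consist of the first $\alpha$
vertices of $S^*\cap C_v$. Let $\beta:S^*\to V$ map the $j$th vertex of $W_v$ to
the $j$th vertex of~$B_v$, and fix all other centers. Since $S^*\cap B_v\subseteq
W_v$, this map is injective. It preserves clusters and does not decrease
capacities. Moreover, each $N(v)$ with $v\in\Gamma$ contains a center
outside~$W_v$. Hence the characteristic vector $y$ of $\beta(S^*)$ satisfies
\begin{equation}\label{eq:open}
0\le y\le1,\qquad y(V)=k,\qquad y_b=1\ \ (b\in B),\qquad
y(N(v)\setminus B)\ge1\ \ (v\in\Gamma).
\end{equation}

\section{Uniformly capacitated fault-tolerant $k$-center}\label{sec:uniform}

\subsection{LP formulation}

Let every capacity be~$L$. We use the relaxation of~\cite{FPP}:
\begin{equation}\label{eq:lpu}
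\begin{gathered}
0\le y\le1,\qquad y(V)=k,\qquad y(N(u))\ge1\quad(u\in V),\\
L\cdot y(N(U))\ge|U|+\alpha L\quad(\emptyset\ne U\subseteq V).
\end{gathered}
\end{equation}
The last constraints are valid because $\alpha$ of the centers in $N(U)$ may
fail. They can be separated by one minimum cut computation for each choice of a
vertex that $U$ must contain. Thus \eqref{eq:lpu} is solvable in polynomial time.

The rest of the work is in the next lemma. In the terminology of~\cite{An}, it
provides an integral distance-$4$ transfer.

\begin{lemma}\label{lem:four}
Let $G$ be connected, and let $y\in[0,1]^V$ be such that $y(V)$ is an integer and
$y(N(u))\ge1$ for all~$u$. One can find in polynomial time a set $S$ with
$|S|=y(V)$ and $|S\cap N^4(Z)|\ge y(Z)$ for all $Z\subseteq V$.
\end{lemma}

\subsection{Rounding}

We prove Lemma~\ref{lem:four}, assuming $|V|\ge2$. Regard $y_z$ as divisible
\emph{mass} with \emph{origin}~$z$. A vertex can \emph{serve} mass whose origin is
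within distance~$4$. We will open distinct vertices and distribute all the mass
so that each open vertex serves exactly one unit. This implies the lemma.

\paragraph{Territories.}
Choose an edge $v_1a_1$ and let $T_1=N(v_1)\cup N(a_1)$. Write
$O_i=T_1\cup\dots\cup T_i$. While some vertex is at distance exactly $2$ from
$O_{i-1}$, choose such a vertex $v_i$ and a path $v_i,a_i,b_i$ with $b_i\in
O_{i-1}$, and let
\[
T_i=(N(v_i)\cup N(a_i))\setminus O_{i-1}.
\]
This gives disjoint \emph{territories} $T_1,\dots,T_t$. By connectivity, each
vertex outside $O_t$ has a neighbor in~$O_t$. We have $N(v_i)\subseteq T_i$ and
$N(a_i)\subseteq O_i$, and any two vertices of $T_i$ are within distance~$3$.

For each $i$, designate one unit of the mass with origin in $N(v_i)$ as the
\emph{core} of~$T_i$, using the mass of $v_i$ and $a_i$ before any other. Let
$\kappa_z$ be the amount of core mass with origin~$z$.

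\paragraph{Invariants.}
We process the territories in the order $T_t,\dots,T_1$. Between iterations, each
open vertex serves exactly one unit, the vertices of unprocessed territories are
closed, and all unserved mass is \emph{pending} at those vertices. The following
hold for each vertex $z$ of an unprocessed territory.
\begin{itemize}
\item[(I1)] The core mass of $z$ is pending at~$z$. An amount $\ell_z$ of its
non-core mass is \emph{lent}, meaning that it is served by neighbors of~$z$. The
rest of its non-core mass is pending at~$z$.
\item[(I2)] A further amount $p_z\le\kappa_z$ of pending mass is \emph{parked}
at~$z$. Its origins are within distance $3$ of~$z$.
\item[(I3)] All other mass pending at $z$ is in \emph{packets}. A packet has mass
at most~$1$, with origins within distance $2$ of~$z$. It also has a \emph{spare}:
a closed vertex within distance $2$ of~$z$ that is in no unprocessed territory.
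Different packets have different spares.
\end{itemize}
Initially nothing is lent or parked, and each $x\notin O_t$ places its mass in a
packet, with spare~$x$, at a neighbor in~$O_t$. The iteration for $T_j$ will
create lent mass, parked mass and packets only at vertices of $N(a_j)\setminus
T_j$. No vertex outside $O_i$ is adjacent to $v_i$ or~$a_i$. Hence $v_i$ and
$a_i$ never have lent mass, parked mass or packets.

We now describe the iteration for $T=T_i$. Write $v=v_i$ and $a=a_i$, and let
\[
X=N(v)\setminus\{v,a\},\qquad Y=T\setminus N(v).
\]
Then $X$, $Y$ and $\{v,a\}$ partition~$T$, and $Y\subseteq N(a)$.

\paragraph{Step 1: making the total an integer.}
The core of $T$ has its origins within distance $3$ of each $z\in N(a)$. So we
may \emph{exchange} some of it for an equal amount of lent mass of~$z$: the
neighbor of $z$ serves the core mass instead, and the lent mass becomes pending
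at $z$ again.

A vertex $z\in N(a)\setminus T$ lies in an unprocessed territory, and allows two
operations.
\begin{itemize}
\item We may \emph{push} core mass of $T$ to~$z$, by parking it at $z$ or by
exchanging it for lent mass of~$z$. Up to $\kappa_z-p_z+\ell_z$ can be pushed.
\item We may \emph{pull} mass from~$z$, to be served by~$a$. It is either mass
parked at~$z$, or pending non-core mass with origin~$z$, which then becomes lent.
Up to $p_z+y_z-\kappa_z-\ell_z$ can be pulled.
\end{itemize}
Both operations respect (I1) and (I2) at~$z$, and the two bounds add up to~$y_z$.

Let $f$ be the fractional part of the total mass pending in~$T$. If $f=0$, do
nothing. This is always the case for~$T_1$, because $y(V)$ is an integer and all
other mass is served by then. If $f>0$, let
\[
D=y(N(a)\cap T)+\sum_{z\in N(a)\setminus T}(\kappa_z-p_z+\ell_z).
\]

If $D<f$, the amount that can be pulled is $y(N(a))-D>1-f$. We \emph{round up} by
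pulling exactly $1-f$.

If $D\ge f$, we \emph{round down} by removing exactly $f$ from the mass pending
in~$T$. Create an empty packet at~$b_i$, and use the following options in order
until $f$ has been removed.
\begin{enumerate}
\item Move pending mass with origin in $N(a)\cap T$ into the packet.
\item Exchange core mass for lent mass of vertices of $N(a)\cap T$, and move the
recovered mass into the packet.
\item Push core mass to vertices of $N(a)\setminus T$.
\end{enumerate}
These options allow the removal of $D$ in total, provided the core lasts.
Removing an amount uses at most that amount of core, and $f<1$, so it does last.
The mass in the packet has its origins in $N(a)\subseteq N^2(b_i)$. Its spare is
chosen in Step~4.

\paragraph{Step 2: emptying the packets at $T$.}
For each $z\in X\cup Y$, pool the packets at $z$ with the non-core mass of $z$
that is still pending there. Suppose there are $r$ packets and the pool has
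mass~$w$, so that $w\le r+1$. Open $\min\{r,\lfloor w\rfloor\}$ of the spares, and
let each serve one unit of the pool. This is possible because the spares and the
origins are all within distance $2$ of~$z$. Call the remainder the \emph{bundle}
of~$z$. It has mass at most~$1$, and less than $1$ if the non-core mass that $z$
contributed was less than~$1$.

The mass that remains to be served in this iteration consists of five amounts.
\begin{itemize}
\item $M_X\le|X|$, in the bundles of~$X$. Any vertex of $N(v)$ can serve it.
\item $M_Y\le|Y|$, in the bundles of~$Y$. Any vertex of $N(a)$ can serve it.
\item $P\le1-\kappa_v-\kappa_a$, parked in~$T$. It is parked at neighbors of~$v$,
so $v$ can serve it.
\item $Q<1$, pulled in Step~1. It must be served by~$a$.
\item $R$, consisting of what is left of the core and of the non-core mass of $v$
and~$a$. Any vertex of $T$ can serve it.
\end{itemize}
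Their sum $m$ is an integer. We claim that
\begin{equation}\label{eq:count}
m\le|T|,\qquad\text{and}\qquad m\le|T|-1\ \text{ if we rounded down.}
\end{equation}
If $y_v+y_a\ge1$, then $P=0$, and $R$ was $y_v+y_a$ before Step~1. Otherwise
$P\le1$, and $R$ was $1$ before Step~1. In both cases $P+R\le2$, and so $m-Q\le
|X|+|Y|+2=|T|$. As $Q<1$, the first bound follows. If we rounded down, then
$Q=0$. Moreover, Step~1 either decreased~$R$, so that $P+R<2$, or took non-core
mass from a vertex of $X\cup Y$, whose bundle is then less than~$1$. Hence
$m<|T|$, proving~\eqref{eq:count}.

\paragraph{Step 3: opening centers in $T$.}
Open $\lfloor M_X\rfloor$ vertices of $X$ and $\lfloor M_Y\rfloor$ vertices
of~$Y$, and fill them from the respective bundles. Let $g_X,g_Y<1$ be the amounts
left over. Then open $m'=g_X+g_Y+P+Q+R$ further vertices, in the following order
of preference: $v$; $a$; one closed vertex of~$X$, if $g_X>0$; one closed vertex
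of~$Y$, if $g_Y>0$; any other closed vertices of~$T$. These vertices exist because
$M_X\le|X|$, $M_Y\le|Y|$ and $m\le|T|$.

It suffices to place $g_X,g_Y,P,Q$ without overloading a center, since $R$ can
fill all remaining room. Observe that $Q>0$ implies that the core is intact, so
that $R\ge1$ and $m'\ge2$. Put $P$ on $v$ and $Q$ on~$a$. Both $v$ and $a$ can
serve $g_X$ and~$g_Y$. There are three cases.
\begin{itemize}
\item If $m'\le2$, then $g_X$ and $g_Y$ fit on the open vertices among $v$
and~$a$.
\item If $m'=3$ and $g_X,g_Y>0$, put $g_X$ on the additional vertex of~$X$. Since
$Q=0$ or $R\ge1$, we have $P+Q+g_Y\le2$, so $g_Y$ fits on $v$ and~$a$.
\item Otherwise, each positive amount among $g_X$ and $g_Y$ has an additional
vertex of its own.
\end{itemize}

\paragraph{Step 4: choosing the spare.}
If we rounded down, the new packet needs a spare. Any closed vertex of
$Y\cup\{a\}\subseteq N^2(b_i)$ will do. Suppose there is none. Then $v$ is open
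too, so \eqref{eq:count} leaves a closed vertex $x\in X$. Open~$x$, close~$a$, and
redistribute the $m$ units as follows, recalling that $Q=0$. Put $M_Y$ on~$Y$,
which is entirely open. Put $P$ on~$v$, and $M_X$ on the open vertices of~$N(v)$.
This fits, because $N(v)$ has as many open vertices as in Step~3, where they held
all of $P$ and~$M_X$. Fill the remaining room with~$R$. Now $a$ is the spare.

\medskip
The invariants hold again after Step~4, and no mass is pending once $T_1$ has
been processed. The algorithm only needs to record polynomially many amounts,
each a multiple of $1/q$, where $q$ is a common denominator of the entries
of~$y$. It therefore runs in polynomial time, and Lemma~\ref{lem:four} is proved.
\qed

\begin{theorem}\label{thm:five}
The uniformly capacitated $\alpha$-fault-tolerant $k$-center has a
$5$-approximation, with $\alpha\ge0$ as part of the input.
\end{theorem}

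\begin{proof}
Apply Lemma~\ref{lem:four} to a solution of~\eqref{eq:lpu}. For every nonempty
$U\subseteq V$ and every $F$ with $|F|\le\alpha$,
\[
L\cdot|(S\setminus F)\cap N^5(U)|\ \ge\ L\cdot\bigl(y(N(U))-\alpha\bigr)\ \ge\ |U|.
\]
By Hall's theorem, the clients can be assigned to $S\setminus F$ within
distance~$5$.
\end{proof}

The opening variables of the natural LP without failures satisfy \eqref{eq:lpu}
with $\alpha=0$. Cygan et~al.~\cite{CHK} proved that, for uniform capacities on
connected graphs, this LP has integrality gap at least~$5$. The gap is therefore
exactly~$5$.

\section{Capacitated fault-tolerant $k$-center}\label{sec:general}

\subsection{Layered transfers}

For $i\ge1$, let $V_i=\{z:L_z\ge i\}$, so that $\sum_{z\in X}L_zy_z=\sum_i y(X\cap
V_i)$. A \emph{unit} is a non-negative vector $\mu$ on $V$ with $\mu(V)=1$.

\begin{lemma}\label{lem:units}
Let $q\ge0$ be a vector on~$V$, and let $K_v\subseteq C_v$ satisfy $q(K_v)\ge1$
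for each $v\in\Gamma$. Then $q$ is a sum of units and of a non-negative remainder
of total less than~$1$, where each unit is supported, for some $v\in\Gamma$, on
the union of $C_v$ and the sets $K_w$ for the children $w$ of~$v$.
\end{lemma}

\begin{proof}
Go through the tree from the leaves to the root. At~$v$, take the mass of $q$ in
$C_v$ together with the mass received from the children. Let $f$ be the
fractional part of the total. Set aside an amount $f$ of the mass in~$K_v$, and
cut the rest into units. Send the mass set aside to the parent of~$v$. At the
root, it is the remainder.
\end{proof}

Any two vertices in the support of one of these units have midpoints within
distance~$6$. If $K_w=N(w)$ for all~$w$, the support also lies in some~$N^4(v)$.

An et~al.~\cite{An} round $y$ while moving capacity by distance at most~$8$. The
next lemma achieves the same distance for all layers at once.

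\begin{lemma}\label{lem:layers}
Let $y\in[0,1]^V$ be such that $y(V)$ is an integer and $y(N(v))\ge1$ for all
$v\in\Gamma$. One can find in polynomial time a subset $S$ of the support of~$y$,
with $|S|=y(V)$, that has the following property. For each~$i$, the mass of $y$
in $V_i$ can be sent to $S\cap V_i$ so that each center receives at most~$1$, and
mass goes from $z$ to $s$ only if $d(z,s)\le8$ and $d(\delta(z),\delta(s))\le6$.
In particular,
\begin{equation}\label{eq:layers}
|S\cap V_i\cap N^8(X)|\ge y(X\cap V_i)\qquad\text{for all $X\subseteq V$ and $i\ge1$.}
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:units} to $y$ with $K_v=N(v)$. The remainder is zero. Form
the bipartite graph joining each unit to the vertices of its support. Since
$y\le1$, any $j$ units have at least $j$ neighbors, so some matching covers all
units.

Scan $V$ by non-increasing capacity, and add a vertex to $S$ whenever the
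resulting set can be covered by a matching. This is the greedy algorithm for a
transversal matroid. Hence $S$ has a matching onto all the units and, for
each~$i$, the edges of this matching that meet $V_i$ form a maximum matching
$M_i$ between $V_i$ and the units.

By K\H{o}nig's theorem, the edges between $V_i$ and the units have a vertex cover
consisting of exactly one end of each edge of~$M_i$. Let $z\in V_i$. If $z$ is in
the cover, then $z\in S$, and it keeps its own mass. Otherwise, every unit $\mu$
with $\mu_z>0$ is in the cover, and we send $\mu_z$ to the partner of $\mu$
in~$M_i$. That partner is not in the cover. So each center receives either its
own mass or part of a single unit. The distance bounds follow from the remark
after Lemma~\ref{lem:units}.
\end{proof}

\subsection{The algorithm}

For $U\subseteq V$, let $N'(U)$ be the union of $N(U)$ and the sets $B_v$ for
which $C_v$ meets~$N(U)$. Then $N'(U)\subseteq N^5(U)$. We use a variant of the LP
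of~\cite{FPP}, consisting of \eqref{eq:open} and
\begin{equation}\label{eq:lpg}
\sum_{z\in N'(U)\setminus F}L_zy_z\ge|U|\qquad
(U\subseteq V,\ F\subseteq B,\ |F|\le\alpha).
\end{equation}
If $S^*$ is a distance-$1$ solution, the characteristic vector of $\beta(S^*)$
satisfies~\eqref{eq:lpg}. Indeed, $S^*$ tolerates the failure of $\beta^{-1}(F)$,
and $\beta$ maps $S^*\cap N(U)$ into~$N'(U)$. For fixed~$\alpha$, we can separate
\eqref{eq:lpg} by enumerating $F$ and computing a minimum cut for each choice.

\begin{theorem}\label{thm:nine}
For fixed $\alpha$, the capacitated $\alpha$-fault-tolerant $k$-center has a
$9$-approximation.
\end{theorem}

\begin{proof}
Let $y$ satisfy \eqref{eq:open} and~\eqref{eq:lpg}. Apply Lemma~\ref{lem:layers}
to $y$ with its entries on $B$ set to zero, and add $B$ to the result. This gives
a set $S$ of $k$ centers.

Fix a nonempty $U\subseteq V$ and let $m_i=y(N'(U)\cap V_i)$. By \eqref{eq:layers}
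and $B\subseteq S$, we have $|S\cap N^9(U)\cap V_i|\ge m_i$. Thus, for every
$F\subseteq S$ with $|F|\le\alpha$,
\[
L\bigl((S\setminus F)\cap N^9(U)\bigr)\ \ge\ \sum_i\max\{m_i-\alpha,0\}.
\]
Let $F^*$ consist of the first $\alpha$ vertices of~$N'(U)$. Each $z\in
N'(U)\setminus B$ comes after the $\alpha$ vertices of $B_{\delta(z)}\subseteq
N'(U)$, so $F^*\subseteq B$. If $F^*\subseteq V_i$, then $y((N'(U)\setminus
F^*)\cap V_i)=m_i-\alpha$. Otherwise $(N'(U)\setminus F^*)\cap V_i$ is empty.
Hence the sum above is at least $\sum_{z\in N'(U)\setminus F^*}L_zy_z\ge|U|$.
Hall's theorem completes the proof.
\end{proof}

\section{Capacitated conservative fault-tolerant $k$-center}\label{sec:cons}

\subsection{Any number of failures}

Construct a set $I$ of backup centers by scanning $V$ in order of non-increasing
capacity. Add $z$ to $I$ if its component in $G^6[I\cup\{z\}]$ has at most
$\alpha$ vertices. Part~(b) below is the argument of~\cite{FPP} for what they
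call $(\alpha,6)$-independent sets.

\begin{lemma}\label{lem:backup}
\textup{(a)} For each $z\notin I$, at least $\alpha$ vertices of $I\cap
N^{6\alpha}(z)$ have capacity at least~$L_z$.

\textup{(b)} If there is a conservative distance-$1$ solution, then all clients
can be assigned within distance $1$ to some set of $k-|I|$ vertices outside~$I$.
\end{lemma}

\begin{proof}
When $z$ was rejected, its component contained a connected set formed by $z$ and
$\alpha$ earlier vertices. This proves~(a).

For (b), let $S^*$ be the set of centers of the solution. For each component $C$
of $G^6[I]$, the set $N(C)$ contains more than $\alpha\ge|C|$ centers. Choose
$W_C$ with $S^*\cap C\subseteq W_C\subseteq S^*\cap N(C)$ and $|W_C|=|C|$. When
$W_C$ fails, only its clients move, and they move to centers in $N^3(C)\setminus
W_C$. The sets $N^3(C)$ are pairwise disjoint, so all these moves can be made
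simultaneously. The set $S^*\setminus\bigcup_CW_C$ is as required.
\end{proof}

\begin{theorem}\label{thm:linear}
The capacitated conservative $\alpha$-fault-tolerant $k$-center has a
$\max\{9,6\alpha+1\}$-approximation, with $\alpha$ as part of the input.
\end{theorem}

\begin{proof}
Find $y\in[0,1]^V$ that vanishes on $I$ and satisfies $y(V)=k-|I|$, $y(N(v))\ge1$
for $v\in\Gamma$, and $\sum_{z\in N(U)}L_zy_z\ge|U|$ for all~$U$. This LP is a
relaxation by Lemma~\ref{lem:backup}(b), and it is separated by a minimum cut.
Let $S$ be given by Lemma~\ref{lem:layers}, and open $S\cup I$.

A center $s$ has the slots $(s,1),\dots,(s,L_s)$. Allow client $u$ to use slot
$(s,i)$, with $s\in S$, if some $z\in N(u)\setminus I$ has $L_z\ge i$ and
$d(z,s)\le8$. By~\eqref{eq:layers}, the number of slots allowed for a set $U$ of
clients is at least $\sum_iy(N(U)\cap V_i)\ge|U|$. So the clients can be matched to
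allowed slots. This is the initial assignment. It has distance at most $9$ and
leaves $I$ empty.

Suppose that $F$ fails. For each~$i$, at most $|F\setminus I|$ clients lose a slot
numbered~$i$. By Lemma~\ref{lem:backup}(a), each of them has at least
$\alpha-|F\cap I|\ge|F\setminus I|$ surviving centers of $I\cap V_i$ within
distance $6\alpha+1$. We can therefore move these clients, one at a time, to free
slots numbered $i$ of such centers.
\end{proof}

\subsection{An LP for the unused capacity}

We now fix $\alpha\ge2$ and aim at a factor independent of~$\alpha$. We use the
sets $B_v$ of Section~\ref{sec:clusters} and a different set $I$ of backups.

Let $t_v\ge1$ be the least capacity in~$B_v$. Scan $\Gamma$ by
non-increasing~$t_v$, and call a midpoint an \emph{anchor} if it is at distance at
least $9$ from all earlier anchors. Then
\begin{equation}\label{eq:anchor}
\text{each $v\in\Gamma$ has an anchor $a$ with $d(v,a)\le8$ and $t_a\ge t_v$.}
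\end{equation}
For an anchor~$a$, let $g_a$ be the first vertex of $B_a$ and let
$I_a=B_a\setminus\{g_a\}$. Let $I=\bigcup_aI_a$. For nonempty $F\subseteq V$,
define
\[
\Delta(z,F)=\min_{s\in F}d(\delta(z),\delta(s)),\qquad
Y(F)=\{z:\Delta(z,F)\le14\}.
\]

Besides~$y$, the LP has assignment variables $x_{uz}\ge0$ for the pairs with
$d(u,\delta(z))\le3$, and variables $h_z\ge0$ for unused capacity. Its constraints
are \eqref{eq:open} and
\begin{align}
&\textstyle\sum_zx_{uz}=1\quad(u\in V),\qquad
 \sum_ux_{uz}+h_z=L_zy_z\quad(z\in V),\label{eq:assign}\\
&h_b=L_b\quad(b\in I),\qquad h(C_v\setminus I)\ge1\quad(v\in\Gamma),\label{eq:idle}\\
&L(F_1)\le h(Y(F_1)\setminus F_2),\label{eq:cover}
\end{align}
where \eqref{eq:cover} ranges over disjoint $F_1,F_2\subseteq B$ with
$F_1\ne\emptyset$ and $|F_1|+|F_2|\le\alpha$. For fixed $\alpha$ the LP has
polynomial size.

\begin{lemma}\label{lem:valid}
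If there is a conservative distance-$1$ solution, then this LP is feasible.
\end{lemma}

\begin{proof}
Let $(S^*,\phi)$ be the solution, and let $y$ be the characteristic vector
of~$\beta(S^*)$. Let $\sigma_z$ be the capacity of $z\in\beta(S^*)$ left unused by
$\beta\circ\phi$, and let $\sigma$ vanish elsewhere. We record two facts.

First, $\sigma(C_v)\ge\alpha$ for each $v\in\Gamma$. Indeed, at least $\alpha$
centers in $N(v)\setminus\{\phi(v)\}$ have unused capacity under~$\phi$. Otherwise
they could all fail together with~$\phi(v)$, and $v$ could not be reassigned.

Second, let $E_1,E_2\subseteq B$ be disjoint, with $|E_1|+|E_2|\le\alpha$. When
$\beta^{-1}(E_1\cup E_2)$ fails, the clients of $\beta^{-1}(E_1)$ move to unused
capacity of surviving centers in $N^4(\delta(E_1))$. There are
$L(E_1)-\sigma(E_1)$ such clients, so
\begin{equation}\label{eq:sigma}
L(E_1)\le\sigma(Z\setminus E_2)\qquad\text{whenever }
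Z\supseteq\beta\bigl(S^*\cap N^4(\delta(E_1))\bigr).
\end{equation}

We obtain $x$ by modifying $\beta\circ\phi$. For each anchor~$a$, let $\phi_a$ be
a conservative reassignment for the failure of~$W_a$. Each client $u$ with
$\phi(u)\in W_a$ is assigned to $g_a$ with weight $1/\alpha$, and to
$\beta(\phi_a(u))$ with weight $1-1/\alpha$. Define $h$ by~\eqref{eq:assign}.

The changes made for $a$ stay inside the \emph{block} $D_a=\beta(S^*\cap N^4(a))$,
and the blocks are pairwise disjoint. Thus $h=\sigma$ outside the blocks, and
$h(D_a)=\sigma(D_a)$. On $D_a\setminus B_a$ we have $\sigma/\alpha\le h\le\sigma$.
On $I_a$ we have $h=L$, and
\[
h_{g_a}=L_{g_a}-\bigl(L(B_a)-\sigma(B_a)\bigr)/\alpha\ \ge\ \sigma(B_a)/\alpha .
\]
Hence $h\ge0$ and $h(C_v\setminus I)\ge\sigma(C_v)/\alpha\ge1$, which
gives~\eqref{eq:idle}.

To check~\eqref{eq:cover}, let $Z$ be the union of $\beta(S^*\cap
N^4(\delta(F_1)))$ and all blocks meeting this set. Then $Z\subseteq\beta(S^*\cap
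N^{12}(\delta(F_1)))\subseteq Y(F_1)$, and $h(Z)=\sigma(Z)$. Let $F_3$ consist of
the vertices of $F_2\cap Z$ that lie in $B_a$ for some anchor~$a$. Their blocks
are contained in~$Z$, so \eqref{eq:sigma} applies with $E_1=F_1\cup F_3$ and
$E_2=(F_2\cap Z)\setminus F_3$. Since $h\le\sigma$ on~$E_2$, we get
\[
L(F_1)+L(F_3)\le\sigma(Z)-\sigma(E_2)\le h(Z)-h(E_2).
\]
As $h(F_3)\le L(F_3)$, it follows that $L(F_1)\le h(Z\setminus F_2)$.
\end{proof}

\subsection{Rounding the unused capacity}

Let $(x,y,h)$ be feasible. We construct a solution $(S,\phi)$ in three steps.

\paragraph{Centers.}
Apply Lemma~\ref{lem:layers} to $y$ with its entries on $B$ set to zero, and add
$B$ to obtain~$S$.

\paragraph{Dummy clients.}
Reserve $\eta_z$ slots at each~$z$, where $\eta_z=L_z$ on~$I$,
$\eta_z=\max\{\lfloor h_z\rfloor-1,0\}$ on $B\setminus I$, and $\eta_z=0$
outside~$B$. Let $q=h-\eta$. For $b\in B\setminus I$ we have $\min\{h_b,1\}\le
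q_b<2$. So \eqref{eq:idle} gives $q(C_v)\ge1$ for all $v\in\Gamma$. Apply
Lemma~\ref{lem:units} to $q$ with $K_v=C_v$. Regard each of the at most $|V|^2$
resulting units $\mu$ as a \emph{dummy client}, assigned to $z$ with
weight~$\mu_z$.

\paragraph{Assignment.}
Real and dummy clients now put load at most $L_zy_z-\eta_z$ on each~$z$. For
$z\notin B$, split this load evenly among the layers $1,\dots,L_z$, and move each
part proportionally along the transfer that Lemma~\ref{lem:layers} gives for its
layer. Each $s\in S\setminus B$ receives at most~$L_s$. By flow integrality, there
is an integral assignment within the support of this fractional one, such that
each $s\in S$ gets at most $L_s-\eta_s$ clients in total and each $b\in B$ gets at
most $\lceil q_b\rceil\le2$ dummies. Let $\phi$ be its restriction to the real
clients. It leaves $I$ empty, and
\begin{equation}\label{eq:initial}
d(u,\delta(\phi(u)))\le3+6=9\qquad\text{for all }u\in V.
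\end{equation}

\begin{theorem}\label{thm:constant}
For fixed $\alpha$, the capacitated conservative $\alpha$-fault-tolerant
$k$-center has a $45$-approximation.
\end{theorem}

\begin{proof}
For $\alpha\le1$, use Theorem~\ref{thm:linear}. Otherwise take $(S,\phi)$ as
above. Let $h'_s$ be the number of slots of $s\in S$ left free by~$\phi$, and let
$h'$ vanish outside~$S$. Suppose that $F\subseteq S$ fails, with $|F|\le\alpha$.
By~\eqref{eq:initial}, it suffices to move each client of each $s\in F$ to a
surviving free slot within distance $36$ of~$\delta(s)$.

Fix a nonempty $F'\subseteq F\setminus I$, and put $F''=F\setminus F'$ and
$W=N^{36}(\delta(F'))$. The centers of $F'$ have $L(F')-h'(F')$ clients, so by
Hall's theorem it suffices to prove
\begin{equation}\label{eq:goal}
L(F')\le h'(W\setminus F'').
\end{equation}
Replace each $s\in F'\setminus B$ by the first vertex of $B_{\delta(s)}$ that is
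neither in $F$ nor already chosen. Such a vertex exists since $|F|\le\alpha$. This
turns $F'$ into a set $F_1\subseteq B\setminus F''$ with $|F_1|=|F'|$,
$\delta(F_1)=\delta(F')$ and $L(F_1)\ge L(F')$. Write $Y=Y(F_1)$ and
$\Delta(z)=\Delta(z,F_1)$.

\emph{Case 1: $\Delta(v)\le34$ for all $v\in\Gamma$.} Then $W=V$. Applying the
same replacement to all of $F$ and using \eqref{eq:cover} gives $L(F)\le h(V)$.
By~\eqref{eq:layers}, we have $L(S)\ge\sum_zL_zy_z$, and so $h'(V)\ge h(V)$. Since
$h'(F'')\le L(F'')$, inequality \eqref{eq:goal} follows.

\emph{Case 2: $\Delta(v)>34$ for some $v\in\Gamma$.} Along an edge of the cluster
tree, $\Delta$ changes by at most~$3$. So some midpoint $w$ has
$23\le\Delta(w)\le25$, and by \eqref{eq:anchor} some anchor has $14<\Delta\le34$.
Let $a''$ be such an anchor with $t''=t_{a''}$ as large as possible. Let $a'$ be
an anchor with $\Delta(a')\le14$ and $t'=t_{a'}$ as large as possible; it exists
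by~\eqref{eq:anchor}. Then $I_{a'}\subseteq Y$ and $I_{a''}\subseteq W\setminus Y$.

\emph{Mark} the reserved slots of the centers in $B\cap Y$, and the slot of every
dummy whose unit has positive mass in~$Y$. All marked slots are free under~$\phi$.
The remainder in Lemma~\ref{lem:units} is less than~$1$, so more than $h(Y)-1$
slots are marked. They lie on centers $s$ with $\Delta(s)\le14+6+6=26$, hence
in~$W$. None lies on~$I_{a''}$.

Let $F_B=F''\cap B\cap Y$ and $F_O=F''\setminus F_B$. The number of marked slots
on a center $s\in F''$ is bounded as follows.
\begin{itemize}
\item If $s\in F_B$, it is at most $\eta_s+\lceil q_s\rceil\le h_s+t''$.
\item If $s\in B\setminus Y$, it is at most $2\le t'+t''$.
\item If $s\notin B$ and $s$ has a marked slot, then $\Delta(s)\le26$, and
\eqref{eq:anchor} gives $L_s\le t_{\delta(s)}\le\max\{t',t''\}$.
\end{itemize}
So $F''$ holds at most $h(F_B)+t'|F_O|+t''|F''\setminus I_{a''}|$ marked slots. On
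the other hand, $|F''|\le\alpha-1=|I_{a''}|$. Hence at least $|F''\setminus
I_{a''}|$ centers of $I_{a''}$ are outside~$F''$, and each has at least $t''$ free
unmarked slots. Altogether,
\begin{equation}\label{eq:marked}
h'(W\setminus F'')>h(Y)-h(F_B)-t'|F_O|-1.
\end{equation}

The set $F_1\cup F_B$ has an element outside~$I$. To see this, take $s\in F'$. If
$s\in B$, then $s$ is such an element. Otherwise the first vertex of
$B_{\delta(s)}$ is one. Therefore
\[
|I_{a'}\setminus(F_1\cup F_B)|\ge\alpha-|F_1|-|F_B|\ge|F_O|.
\]
Choose $J\subseteq I_{a'}\setminus(F_1\cup F_B)$ with $|J|=|F_O|$. Constraint
\eqref{eq:cover} with $F_2=F_B\cup J$ gives
\[
L(F')\le L(F_1)\le h(Y)-h(F_B)-L(J)\le h(Y)-h(F_B)-t'|F_O|.
\]
By~\eqref{eq:marked}, we get $h'(W\setminus F'')>L(F')-1$. Both $h'(W\setminus
F'')$ and $L(F')$ are integers, so \eqref{eq:goal} holds.
\end{proof}

\section{Complexity results}\label{sec:hard}

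We now explain why $\alpha$ is fixed in Theorems~\ref{thm:nine}
and~\ref{thm:constant}. For a graph on $n$ nodes with non-negative rational edge
weights~$c$, let $\partial A$ be the set of edges leaving a node set~$A$. The value
of the \emph{uniform sparsest cut} is
\[
\Phi=\min_{0<|A|\le n/2}\frac{c(\partial A)}{|A|(n-|A|)}.
\]
The \emph{$C$-gap problem} is to distinguish $\Phi\le a$ from $\Phi>Ca$, given the
graph and a rational $a>0$.

\begin{theorem}\label{thm:hard}
Let $\rho\ge1$ be an integer. Suppose that the capacitated $\alpha$-fault-tolerant
$k$-center, or its conservative variant, has a polynomial-time
$\rho$-approximation with $\alpha$ as part of the input. Then the
$32\rho(\rho+1)$-gap problem is solvable in polynomial time.
\end{theorem}

\begin{proof}
Let $R=\rho(\rho+1)$ and $\theta=16Rn$. Replace each edge $e$ by $\min\{\lceil
c_e/a\rceil,\theta n\}$ parallel unweighted edges. If $\Phi>32Ra$, then every $A$
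with $0<|A|\le n/2$ now has $|\partial A|\ge\theta|A|$. We call this the
\emph{expanding} case. If $\Phi\le a$, then some such $A$ has $|\partial A|\le
2n|A|=\theta|A|/(8R)$. We call this the \emph{sparse} case.

\emph{A graph of sites.} Let $p$ be $R$ times the number of edges, and set
\[
\gamma=4(p+n),\qquad Q=\theta\gamma/2,\qquad\alpha=Q\lfloor n/2\rfloor+p.
\]
Build a graph $H$, whose vertices we call \emph{sites}. It has a clique of $Q$
sites for each node, and a path of $R$ sites for each edge. The two ends of the
path are completely joined to the cliques of the two respective ends of the edge.
All neighborhoods below are taken in~$H$.

In the expanding case, every set $X$ of sites with $0<|X|\le\alpha$ satisfies
\begin{equation}\label{eq:expand}
|N(X)\setminus X|\ge|X|/\gamma .
\end{equation}
To see this, let $A$ be the set of nodes whose cliques meet~$X$.
\begin{itemize}
\item If $A=\emptyset$, then $|X|\le p\le\gamma$ and $N(X)\ne X$.
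\item If $0<|A|\le n/2$, then $|X|\le2Q|A|=\theta\gamma|A|$. Either each path of an
edge in $\partial A$ contains a site of $N(X)\setminus X$, or some such path lies
in~$X$, and then a whole clique lies in $N(X)\setminus X$. In both cases
$|N(X)\setminus X|\ge\theta|A|$.
\item If $|A|>n/2$, then $|N(X)\setminus X|\ge Q|A|-\alpha\ge Q-p\ge
Q/2\ge\alpha/\gamma$.
\end{itemize}

In the sparse case, let $X_0$ consist of the cliques of the sparse set $A$ and the
paths of the edges inside~$A$. Then $N^R(X_0)\setminus X_0$ consists of the paths
of~$\partial A$, and has at most $\theta|A|/8$ sites. Since $|X_0|\ge Q|A|$,
\begin{equation}\label{eq:sparse}
|N^R(X_0)|\le\alpha\qquad\text{and}\qquad
|N^R(X_0)|\le\Bigl(1+\frac1{4\gamma}\Bigr)|X_0|.
\end{equation}

\emph{The instance.} Let $m$ be the number of sites, and set $b=(4\gamma-2)\alpha$,
$\lambda=m(b+1)$ and $M=4\gamma\alpha\lambda$. Then
\[
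b\lambda=\Bigl(1-\frac1{2\gamma}\Bigr)M,\qquad\alpha\lambda=\frac M{4\gamma}.
\]
Put $M$ \emph{main} points at each site: one \emph{large} point of capacity~$M$,
$b$ points of capacity~$\lambda$, and $M-b-1$ points of capacity~$1$. Distinct
points at sites $s$ and $s'$ are at distance $\min\{R+1,\max\{1,d_H(s,s')\}\}$.

An approximation algorithm need not report the cost of its solution, so we add a
gadget from which the answer can be read. It has $g=mM$ groups of $\alpha+1$
\emph{auxiliary} points, each of capacity $g(\alpha+1)$. Distances are $1$ inside a
group, $\rho+1$ between groups, and $R+1$ between auxiliary and main points. Let
$k=\lambda+g(\alpha+1)$. This is a metric instance of polynomial size. We claim
that a $\rho$-approximate solution, for either variant, opens all auxiliary points
if and only if we are in the expanding case.

\emph{Expanding case.} Open all auxiliary points and the $\lambda$ main points of
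capacity greater than~$1$. Assign each main point to the large point of its site,
and each auxiliary point to itself. Consider at most $\alpha$ failures, and a
nonempty set $X$ of sites whose large points failed. By~\eqref{eq:expand}, the
surviving unused capacity in $N(X)$ is at least
\[
b\lambda\Bigl(1+\frac1\gamma\Bigr)|X|-\alpha\lambda
\ \ge\ \Bigl(1+\frac1{4\gamma}\Bigr)M|X|-\frac M{4\gamma}\ \ge\ M|X|.
\]
Also, every group keeps a center. By Hall's theorem, this is a conservative
distance-$1$ solution. A $\rho$-approximate solution thus has cost at most~$\rho$.
It must open all auxiliary points, since otherwise all centers of some group could
fail.

\emph{Sparse case.} Open all $g$ main points and $\lambda+g\alpha\ge\alpha+1$
auxiliary points. Assign the main points as before, and the auxiliary points to
any auxiliary center. After at most $\alpha$ failures, each site still has unused
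capacity at least $(b-\alpha)\lambda+M-b-1\ge M$, and some auxiliary center
survives. So $\OPT\le\rho+1$ in both variants, and a $\rho$-approximate solution
has cost at most~$R$.

Suppose that such a solution opens all auxiliary points, and hence only $\lambda$
main points. Let its large centers in $N^R(X_0)$ fail. By~\eqref{eq:sparse}, there
are at most $\alpha$ of them, and the capacity left within distance $R$ of the
points at $X_0$ is at most
\[
b\lambda|N^R(X_0)|+\lambda
\ \le\ \Bigl(1-\frac1{2\gamma}\Bigr)\Bigl(1+\frac1{4\gamma}\Bigr)M|X_0|+\frac M{4\gamma}
\ <\ M|X_0|.
\]
These points cannot all be served, a contradiction.
\end{proof}

The main theorem of the preprint~\cite{OAI} states that, for every fixed $C>1$,
there is a polynomial-time reduction from 3SAT to the $C$-gap problem, with
$\Phi\le a$ for satisfiable formulas and $\Phi>Ca$ for unsatisfiable ones.
Combining it with Theorem~\ref{thm:hard} gives the following.

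\begin{corollary}
Unless $\mathrm{P}=\mathrm{NP}$, neither the capacitated $\alpha$-fault-tolerant
$k$-center nor its conservative variant has a constant-factor approximation when
capacities are arbitrary and $\alpha$ is part of the input.
\end{corollary}

\end{document}
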